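# First-Price Auctions with Continuous Bids Are PPAD-Hard, Even with Affiliated Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that finding an approximate Bayes–Nash equilibrium of a single-item first-price auction is PPAD-hard when bids are continuous and private values are affiliated, under every tie-breaking rule. Hardness holds at inverse-polynomial accuracy, and for a fixed number of bidders at inverse-exponential accuracy. We complement this with an FPTAS for any fixed number of affiliated bidders. Without affiliation, two bidders and constant accuracy already give a PPAD-complete problem.

## 1 Introduction

In a first-price auction, an item is sold to the highest bidder at the price she offered. The classical model of this auction goes back to Vickrey [Vic61] and Milgrom and Weber [MW82]. It allows any real bid, and it assumes that values are *affiliated*, a strong form of positive dependence. For symmetric bidders, an equilibrium is given by a formula. For asymmetric bidders, equilibria exist by fixed-point arguments [Ath01, RZ04], which do not say how to find one efficiently.

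Several recent papers prove PPAD-hardness for variants of the auction [FGH+23, CP23, FGHK24]. The latest, by Chen, Chen, Cui, Pires and Stockwell [CCC+26], does so for a common correlated prior with uniform tie-breaking. These results do not reach the classical model. Each reduction fixes a coarse set of bids and uses a growing number of bidders. The gadgets of [CCC+26], for instance, are calibrated to the shares that bidders receive in ties, and their prior is not affiliated. The hardness could therefore have been an artifact of discretization, of ties, or of unnatural correlations. We show that it is not.

The setting is as follows (see Section 3 for definitions).

> There are $n$ bidders, whose values are drawn from a common prior with finite support. The bidding space $B$ is $[0,1]$ or a finite subset of it. We seek an $\epsilon$-approximate mixed Bayes–Nash equilibrium ($\epsilon$-MBNE). The prior has *conditionally independent private values* (CIPV) if the values are independent given a one-dimensional state, and each value increases with the state in the likelihood-ratio order. Every CIPV prior is affiliated.

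### 1.1 Our Results

**Theorem 1.** *Consider first-price auctions with CIPV priors.*

*(a) There is a constant $c$ such that computing an $n^{-c}$-MBNE with $B=[0,1]$ is PPAD-complete.*

*(b) There is a constant $n_0$ such that, with $n_0$ bidders and $\epsilon$ given in binary, computing an $\epsilon$-MBNE is PPAD-hard for $B=[0,1]$, and PPAD-complete for a finite $B$ given in the input.*

*Both hardness claims hold under every tie-breaking rule.*

The result extends to continuous values with a positive density. This is the setting in which the classical theorems guarantee a monotone pure equilibrium.

**Corollary 2.** *With $B=[0,1]$ and uniform tie-breaking, both hardness claims of Theorem 1 hold for ex-ante approximate equilibria in monotone pure strategies, when the prior is CIPV with a strictly positive, piecewise-constant density on $[0,1]^n$.*

Our tools are easiest to see without the affiliation constraint. There they strengthen the main theorem of [CCC+26] from many bidders and three bids to two bidders and continuous bids.

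**Theorem 3.** *There is a constant $\epsilon>0$ such that computing an $\epsilon$-MBNE of a two-bidder first-price auction with a correlated prior and $B=[0,1]$ is PPAD-complete. Hardness holds for symmetric priors, under every tie-breaking rule, and also on every grid $B=\{0,1/M,\dots,1\}$ with $M\ge1/\epsilon$.*

Finally, Appendix A shows that the two parts of Theorem 1 cannot be combined unless PPAD has polynomial-time algorithms.

**Theorem 4.** *For every fixed $n$, an $\epsilon$-MBNE of an $n$-bidder auction with an affiliated prior and uniform tie-breaking can be computed in time polynomial in the input length and $1/\epsilon$. Here $B$ may be finite or $[0,1]$.*

We do not optimize $n_0$. Our hardness results use dependence between values and do not cover independent priors.

### 1.2 Related Work

For discrete bids, PPAD-hardness was proved for subjective priors in [FGH+23, FGHK24], for independent priors with a tailored tie-breaking rule in [CP23], and for correlated priors in [CCC+26]. The last of these is the closest to our work.

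The computational study of affiliated values began in [FGHK25], which gives a PTAS for a fixed number of bidders. Theorem 4 improves this to an FPTAS for discrete values. For continuous bids, algorithms are known for independent discrete values under Vickrey tie-breaking [WSZ20] and for i.i.d. continuous values [FGHK26]. We know of no earlier PPAD-hardness result for the single-item auction with continuous bids. Conditional independence is a standard specification in empirical work [LPV00].

We borrow several ideas:

- Treating the types of two players as the vertices of a graphical game appears in [Rub18].
- Gates built from matching pennies come from [DGP09].
- Bidders with forced bids, and the identification of directedness as the obstacle under a common prior, come from [CCC+26].
- Making high values rare in order to linearize utilities comes from [CP23].
- Our FPTAS combines the threshold representation of [Ath01] with rounding and dynamic programming in the style of [KLS01].

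## 2 Technical Overview

We treat each *type*, meaning a bidder together with one of her values, as a separate player. We rescale so that the relevant prices are integers.

### 2.1 PPAD-hardness with Two Bidders

**From a continuum to two bids.** Suppose two types have the same value $s$ and expect to face each other. Competition then drives both bids to about $s$. We call such types *anchors*. An *agent* is a type who mostly faces anchors, with probabilities chosen so that her utility has two equal peaks, just above two integers $\ell<h$. Weak interactions with other agents decide which peak she prefers. Interacting agents have different peaks, so ties between them play no role.

**Directedness from nesting.** Under a common prior, if $x$ meets $y$ then $y$ meets $x$. A circuit, however, needs wires that carry information one way. We obtain them from the order of the peaks.

Suppose both peaks of $x$ lie between those of $y$. Then $y$'s low bid always loses to $x$, and her high bid always wins. So $y$ is unaffected by $x$'s choice, while $x$ is affected by $y$'s. If instead the peaks alternate, the two agents play matching pennies. A gate combines both patterns. A *helper* is nested inside the input *registers* and alternates with the output register.

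### 2.2 PPAD-hardness with Affiliated Values

The two-bidder prior encodes an arbitrary graph and is far from affiliated. Under CIPV we cannot choose who meets whom. We can only choose, for each agent, a probability of being present that increases with the state.

We take a uniform state and two anchors whose value equals the state. An agent who is present at a constant rate then has a parabolic utility, which gives one peak. A large rate in her last state gives the second.

Now consider a helper nested in a register $y$. If $y$'s rate is constant across the helper's states, then $y$ multiplies both of the helper's peaks by the same factor and does not change her preference. If $y$'s rate *jumps upward* between the two peaks, then $y$ pushes the helper toward her low bid, in proportion to the jump. Upward jumps are exactly what the likelihood-ratio order allows, so they can encode the wiring.

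We lay out the circuit along the price axis. One bidder can play many agents that occupy disjoint parts of the axis. The number of bidders is therefore proportional to the *width* of the circuit, and constant width suffices for hardness.

## 3 Preliminaries

**Notation.** We write $[n]=\{1,\dots,n\}$, $\langle a\rangle=\min(1,\max(0,a))$, $a^+=\max(a,0)$ and $a^-=\max(-a,0)$. The expression $a=b\pm\delta$ means $|a-b|\le\delta$.

### 3.1 First-Price Auctions

Values are drawn from a prior $\mathcal D$ with finite support in $[0,1]^n$, and $0\in B\subseteq[0,1]$. A strategy $\sigma_i$ maps each value $v$ of bidder $i$ to a distribution on $B\cap[0,v]$; this is the usual no-overbidding convention.

The item goes to a highest bidder, who pays her bid. The tie-breaking probabilities may depend arbitrarily on all bids and values. Claims of membership in PPAD refer to uniform tie-breaking.

Let $U_i(b;v)$ be bidder $i$'s expected utility from bidding $b$, conditioned on having value $v$. A profile is an **$\epsilon$-MBNE** if every type $(i,v)$ satisfies
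$$\mathbb E_{b\sim\sigma_i(v)}\,U_i(b;v)\ \ge\ \sup_{b\in B}U_i(b;v)-\epsilon .$$
It is an *ex-ante* $\epsilon$-equilibrium if this holds for each $i$ after averaging over $v$.

Our upper bounds output finitely supported strategies. Our reductions apply to arbitrary $\epsilon$-MBNE. They read at most one number per type, namely the probability of bidding at least a given threshold, and only to accuracy $\epsilon$. Hardness thus holds already for the task of outputting these numbers, however the strategies are represented.

**Normalization.** Our constructions use values in $(0,N]$ and bids in $[0,N+1]$ for an integer $N$. Dividing values, bids and $\epsilon$ by $N+1$ returns to the model above.

In this scale, call $B$ **$\epsilon$-fine** if, for every $s\in[N]$:

- $B$ meets $(s,s+\epsilon]$; and
- $B$ meets $(b,\,b+(s-b)/4]$ for every real $b\in[0,s-\epsilon]$.

The whole interval is $\epsilon$-fine, as is every grid of mesh at most $\epsilon/4$. So is the set of all points $s+\epsilon$ and $s(1-(3/4)^j)$, for $s\in[N]$ and $0\le j\le O(\log(N/\epsilon))$. This last set has size polynomial in $N$ and $\log(1/\epsilon)$. Our reductions work for every $\epsilon$-fine $B$.

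### 3.2 Affiliation

A function $f\ge0$ on a product of finite ordered sets is *log-supermodular* if $f(a\vee a')f(a\wedge a')\ge f(a)f(a')$ for all $a,a'$. A prior is *affiliated* if its mass function is log-supermodular.

**Fact 5** ([KR80]). *Products and marginals of log-supermodular functions are log-supermodular.*

A CIPV prior draws a uniform state $s\in[N]$ and then independent values $v_i\sim f_i(\cdot\mid s)$, where each $f_i(v\mid s)$ is log-supermodular in $(v,s)$. It is affiliated by Fact 5. It is given by the tables $f_i$, while all other priors are given by listing their points and masses. For fixed $n$, the tables can be expanded into such a list in polynomial time.

For $0<\zeta\le1/2$, **$\zeta$-noise** on an ordered finite set moves the $a$-th element to the $a'$-th with probability proportional to $\zeta^{|a-a'|}$. This kernel is positive and log-supermodular. It changes the element with probability at most $4\zeta$.

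### 3.3 Generalized Circuits

In a generalized circuit, each node is the output of at most one gate, and cycles are allowed. A SUM gate requires $p_w=\langle p_u+p_v\rangle\pm\delta$, and a NOT gate requires $p_w=1-p_u\pm\delta$.

**Theorem 6** ([BGO+23, Theorem 3], as stated in [CCC+26]). *For some constant $\delta>0$, finding an assignment in $[0,1+\delta]$ that satisfies all gates is PPAD-hard, even if each node feeds at most two gates.*

A *NOR circuit* gives each node $w\in V$ a list $\mathrm{In}(w)$ of at most two nodes, possibly equal. It requires $p_w=1-\langle\sum_{u\in \mathrm{In}(w)}p_u\rangle\pm\delta$. A NOT gate is one such gate, and a SUM gate is two in sequence. Hence solving NOR circuits over $[0,1]$ is PPAD-hard for some constant $\delta$, even when each node occurs at most four times in the lists.

We also use a theorem of Deligkas, Fearnley and Savani, which builds on [Meh18].

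**Theorem 7** ([DFS20]). *There is a constant $m_0$ for which the following problem is PPAD-hard. The input is a circuit computing $F:[0,1]^2\to[0,1]^2$, whose gates are constants in $[0,1]$, $\langle p+q\rangle$, $\langle p-q\rangle$, and $\langle cp\rangle$ for rational $c\ge0$. The gates form levels of size at most $m_0$, each reading only the previous level. The goal is to find $p$ with $\|F(p)-p\|_\infty\le1/10$.*

A *layered circuit* of width $m$ and depth $d\ge1$ consists of maps $F_1,\dots,F_d$ on $[0,1]^m$ of the form
$$F_t(p)_i=\Big\langle a_{t,i,0}+\sum_{j\in[m]}a_{t,i,j}\,p_j\Big\rangle,\qquad |a_{t,i,0}|\le1,\quad\sum_{j\in[m]}|a_{t,i,j}|\le2 .$$
A *$\delta$-solution* is a sequence $p^0,\dots,p^d\in[0,1]^m$ with $\|p^t-F_t(p^{t-1})\|_\infty\le\delta$ for all $t\in[d]$ and $\|p^0-p^d\|_\infty\le\delta$.

**Lemma 8.** *Finding a $\delta$-solution is PPAD-hard (a) for $d=1$ and some constant $\delta$, and (b) for $m=m_0$ and $\delta=2^{-d}/10$.*

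*Proof.* For (a), take $F_1(p)_w=\langle1-\sum_{u\in\mathrm{In}(w)}p_u\rangle$. Then $p^0$ solves the NOR circuit with error $2\delta$.

For (b), start from Theorem 7. Replace each multiplication by $c>2$ with a multiplication by $c/2^j$ followed by $j=\lceil\log_2c\rceil$ truncated doublings, copying the other coordinates along. Put the inputs and outputs in coordinates 1 and 2. Each $F_t$ is 2-Lipschitz, so the first two coordinates of $p^0$ form a $2^d\delta$-approximate fixed point of $F$. ∎

## 4 Proof of Theorem 3

Sections 4.1 and 4.2 develop tools that are also used for Theorem 1.

### 4.1 Anchors

The first lemma is a quantitative form of Bertrand's undercutting argument.

**Lemma 9.** *Let $s\in[N]$, $0<\kappa\le1/4$ and $0<\epsilon\le(\kappa/10s)^8$, and let $B$ be $\epsilon$-fine. Suppose two bidders have value $s$ and play independent $\epsilon$-best responses. Suppose the values and bids of any other bidders are independent of their bids, and the highest other bid $Z$ satisfies $\Pr[Z\le s-1/2]\ge1/2$. Then each of the two bids at most $s-\kappa$ with probability at most $\kappa$.*

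*Proof.* Let $b_1,b_2$ be their bids and $u_1,u_2$ the suprema of their utilities. Set $Z=-\infty$ if there are no other bidders. For $\{i,j\}=\{1,2\}$ and every real $b\in[0,s]$,
$$u_i+\epsilon\ \ge\ \tfrac34(s-b)\Pr[b_j\le b]\Pr[Z\le b].\tag{1}$$
For $b\le s-\epsilon$, this follows by bidding in $(b,b+(s-b)/4]$. For larger $b$, it follows from $u_i\ge0$. In particular,
$$\Pr[b_j\le s-t]\le 3(u_i+\epsilon)/t\qquad\text{for }0<t\le1/2.\tag{2}$$

Let $\theta=\sqrt\epsilon$, and let $q$ be the least number such that $\Pr[b_i\le q]\ge\theta$ for some $i$. Each bidder bids below $q$ with probability at most $\theta$. We choose a bidder $i$ with $\Pr[b_i\le q]\ge\theta$ as follows.

- If only one bidder qualifies, choose her. Each of her bids $b\le q$ earns at most $s\theta$.
- If both qualify, choose one who wins with probability at most $\Pr[Z\le q]/2$ when both bid $q$. Her bids below $q$ earn at most $s\theta$. The bid $q$ earns at most $s\theta+\frac12(s-q)\Pr[b_j=q]\Pr[Z\le q]$.

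By (1), in both cases all her bids $b\le q$ earn at most $s\theta+\frac23(u_i+\epsilon)$. She uses these bids with probability at least $\theta$, so
$$u_i-s\theta-\tfrac23(u_i+\epsilon)\le\epsilon/\theta=\theta .$$
Hence $u_i+\epsilon\le9s\theta$.

Now put $t=\epsilon^{1/4}$. By (2), $\Pr[b_j\le s-t]\le27st$, so bidder $j$ earns at most $t+27s^2t$. Thus both $u_1+\epsilon$ and $u_2+\epsilon$ are at most $30s^2t$. Applying (2) with $\kappa$ in place of $t$ bounds both probabilities in the lemma by $90s^2\epsilon^{1/4}/\kappa\le\kappa$. ∎

### 4.2 Agents and Gates

An **agent** is a type $x$ with value $v_x$, two integer *targets* $\ell_x<h_x<v_x$, and a weight function $g_x:[N]\to\mathbb R_{\ge0}$. Put
$$A_x(k)=\sum_{s\le k}g_x(s),\qquad \Phi_x(k)=(v_x-k)A_x(k).$$
The agent is **two-peaked** if

- $A_x(\ell_x)\ge2$;
- $\Phi_x(\ell_x)=\Phi_x(h_x)=:P_x$; and
- $\Phi_x(k)\le P_x-1/2$ for every other $k\in\{0,\dots,N\}$.

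Given a profile, let $p(x)$ be the probability that $x$ bids at least $h_x-1/2$. For an integer $k$ that is not a target of $x$, define
$$q_x(k)=\begin{cases}1&k<\ell_x,\\ p(x)&\ell_x<k<h_x,\\ 0&k>h_x.\end{cases}$$
For $0<\kappa\le1/4$, the *windows* $I_k=[k-\kappa,\,k+1/3]$ are pairwise disjoint.

We say that $p\in[0,1]$ **responds to $\Delta$ with error $\xi$** if $(1-p)\Delta\le\xi$ and $-p\Delta\le\xi$. Equivalently, $1-p$ responds to $-\Delta$ with the same error. Scaling $\Delta$ by a positive factor scales the error. Replacing $\Delta$ by $\Delta'$ increases the error by at most $|\Delta-\Delta'|$.

**Lemma 10.** *Let $x$ be two-peaked, with $\kappa A_x(N)\le1/8$. Let $\hat U$ be a positive multiple of her expected utility, as a function of $b\in B\cap[0,v_x]$. Suppose her strategy achieves $\sup\hat U$ up to $\eta$, and that*
$$\hat U(b)\le(v_x-b)A_x(\lfloor b+\kappa\rfloor)+\tfrac1{16}\ \text{ for all }b,\qquad \sup\hat U\ge P_x-\tfrac1{16}.\tag{3}$$

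*(i) She bids outside $I_{\ell_x}\cup I_{h_x}$ with probability at most $4\eta$. Hence, for a non-target $k$ and $b\in I_k$, the probabilities that she bids more than $b$ and at least $b$ are both $q_x(k)\pm4\eta$.*

*(ii) Suppose also that for each target $k$ there is a number $\Psi(k)$ with $\hat U\le\Psi(k)+\xi$ on $I_k$ and $\sup\hat U\ge\Psi(k)-\xi$. If $\Delta=\Psi(h_x)-\Psi(\ell_x)$ lies in $[-1,1]$, then $p(x)$ responds to $\Delta$ with error $5\eta+2\xi$.*

*Proof.* Let $b$ lie outside the two windows, and let $k=\lfloor b+\kappa\rfloor$. If $k$ is not a target, then $(v_x-b)A_x(k)\le\Phi_x(k)+1/8\le P_x-3/8$. If $k$ is a target, then $b>k+1/3$, so $(v_x-b)A_x(k)\le P_x-2/3$. In both cases $b$ falls short of $\sup\hat U$ by at least $1/4$. This proves (i).

For (ii), suppose $\Delta\ge0$; the other case is symmetric. Every bid in $I_{\ell_x}$ falls short by at least $\Delta-2\xi$, so $\Pr[I_{\ell_x}]\cdot\Delta\le\eta+2\xi$. By (i), $1-p(x)\le\Pr[I_{\ell_x}]+4\eta$. ∎

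**Lemma 11.** *Let $T\in\mathbb R$ and $\xi>0$. Suppose $q$ responds to $T-p$ and $p$ responds to $q-1/2$, both with error $\xi$. Then $p=\langle T\rangle\pm4\xi$.*

*Proof.* If $p<\langle T\rangle-4\xi$, then $T-p>4\xi$. So $q>3/4$, which forces $1-p<4\xi$, a contradiction. If $p>\langle T\rangle+4\xi$, then $T-p<-4\xi$. So $q<1/4$, which forces $p<4\xi$, again a contradiction. ∎

### 4.3 PPAD-hardness

Fix a NOR circuit on node set $V$, with hardness constant $\delta$, and let $N=9$. We use small positive constants $\gamma$, $\kappa$ and $\epsilon$, each chosen sufficiently small in terms of $\delta$ and the preceding ones. All $O(\cdot)$ terms hide absolute constants. For now, we allow different types of a bidder to have the same value.

**Types.** Each bidder has an anchor type of value $s$ for each $s\in[8]$. For each $w\in V$, there are four agents of value 9:

| agent | role | bidder | targets |
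|---|---|---|---|
| $r_w$ | register | 1 | $1,\ 6$ |
| $r'_w$ | register | 1 | $3,\ 8$ |
| $c'_w$ | helper of $r'_w$ | 2 | $2,\ 4$ |
| $c_w$ | helper of $r_w$ | 2 | $5,\ 7$ |

The function $g_x$ is supported on the targets, and satisfies $A_x(k)=24/(9-k)$ at both. Thus $x$ is two-peaked with $P_x=24$, and $g_x(h_x)\ge1$.

**The prior.** Define edge weights $w_{xy}$ between agents as follows:

- join $c'_w$ to $r_u$ with weight 5 for each occurrence of $u$ in $\mathrm{In}(w)$;
- join each of $c'_w$ and $c_w$ to $r'_w$ with weight 2;
- join $c_w$ to $r_w$ with weight 1.

All degrees are bounded. The prior is proportional to the following masses on pairs of types:

- the two anchors of value $s$ have mass $|V|/\epsilon$;
- an agent $x$ and the other bidder's anchor $s$ have mass $g_x(s)+\mathbf 1[s=h_x]\,\tau_x/(9-h_x)$;
- two adjacent agents $x,y$ have mass $\gamma w_{xy}$.

The *biases* $\tau_x=O(\gamma)$ are specified below.

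**Analysis.** Fix a $3\epsilon$-MBNE, with $B$ being $\epsilon$-fine. An anchor meets her counterpart with probability $1-O(\epsilon)$, so the two play $O(\epsilon)$-best responses to each other. By Lemma 9, each anchor $s$ bids in $(s-\kappa,s]$ except with probability $\kappa$.

Let $\hat U_x$ be agent $x$'s utility multiplied by her total mass, which is $O(1)$. A bid $b$ beats an anchor $s>b+\kappa$ with probability at most $\kappa$. Hence
$$\hat U_x(b)\le(9-b)A_x(\lfloor b+\kappa\rfloor)+O(\gamma+\kappa).$$
A bid in $(k,k+\epsilon]$ beats every anchor $s\le k$, so $\sup\hat U_x\ge24-O(\epsilon)$. Thus (3) holds, and Lemma 10(i) applies to all agents with $\eta=O(\epsilon)$.

Adjacent agents have no target in common. So if $k$ is a target of $x$, a bid in $I_k$ beats a neighbor $y$ with probability $1-q_y(k)\pm O(\epsilon)$. Therefore Lemma 10(ii) applies with $\xi=O(\kappa)$ and
$$\Psi_x(k)=24+\mathbf 1[k=h_x]\,\tau_x+\gamma(9-k)\sum_yw_{xy}\big(1-q_y(k)\big).$$

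The difference $\Delta_x=\Psi_x(h_x)-\Psi_x(\ell_x)$ is an affine function of $p$. The coefficient of $p(y)$ is
$$\gamma w_{xy}\Big((9-\ell_x)\,\mathbf 1[\ell_y<\ell_x<h_y]-(9-h_x)\,\mathbf 1[\ell_y<h_x<h_y]\Big),$$
and the bias $\tau_x$ lets us choose the constant term. We choose the biases so that
$$\begin{aligned}
\Delta_{c'_w}&=10\gamma\Big(\sum_{u\in\mathrm{In}(w)}p(r_u)-p(r'_w)\Big), &\qquad \Delta_{r'_w}&=12\gamma\big(p(c'_w)-\tfrac12\big),\\
\Delta_{c_w}&=4\gamma\big(p(r_w)+p(r'_w)-1\big), & \Delta_{r_w}&=3\gamma\big(\tfrac12-p(c_w)\big).
\end{aligned}$$

Each $p(x)$ responds to $\Delta_x$ with error $O(\kappa)$. Apply Lemma 11 first with $q=p(c'_w)$ and then with $q=1-p(c_w)$. This gives
$$p(r'_w)=\Big\langle\sum_{u\in\mathrm{In}(w)}p(r_u)\Big\rangle\pm O(\kappa/\gamma),\qquad p(r_w)=1-p(r'_w)\pm O(\kappa/\gamma).$$
For small $\kappa$, the numbers $p(r_w)$ solve the NOR circuit with error $\delta/2$. The remaining slack allows them to be read to accuracy $\epsilon$.

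**Distinct values and symmetry.** Lower each type's value by at most $\epsilon$, so that all types of both bidders have distinct values. Utilities change by at most $\epsilon$. An $\epsilon$-MBNE of the resulting auction is therefore a non-overbidding $3\epsilon$-MBNE of the game analyzed above.

Finally, swap the two bidders' values with probability $1/2$. The prior becomes symmetric, and each bidder can tell from her value whether the swap occurred. Any $\epsilon$-MBNE thus restricts to an $\epsilon$-MBNE of the unswapped auction. Dividing by 10 proves the hardness claims of Theorem 3, with constant $\epsilon/40$. ∎

### 4.4 Membership in PPAD

**Lemma 12.** *An $\epsilon$-MBNE for the grid $\{0,1/M,\dots,1\}$ is an $(\epsilon+1/M)$-MBNE for $B=[0,1]$.*

*Proof.* Consider a deviation $b\le v$. If $v-b\le1/M$, it earns at most $1/M$, while equilibrium utilities are nonnegative. Otherwise, the next grid point strictly above $b$ is allowed. It wins whenever $b$ wins or ties, and costs at most $1/M$ more. ∎

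**Lemma 13.** *For explicit or CIPV priors, computing an $\epsilon$-MBNE is in PPAD if $B$ is finite and $\epsilon$ is given in binary. The same holds if $B=[0,1]$ and $\epsilon$ is at least inverse-polynomial.*

*Proof.* By Lemma 12, we may assume that $B$ is finite. The types are then the players of a finite game with payoffs in $[0,1]$. The membership proof in [CCC+26] applies Propositions 2.2 and 2.3 of [EY10] to Nash's map. It needs only that expected payoffs can be computed in polynomial time, which is shown there for explicit priors.

For a CIPV prior, break ties using independent uniform priorities. A bid $b$ of bidder $i$ then wins in state $s$ with probability
$$\int_0^1\prod_{j\ne i}\big(\Pr[b_j<b\mid s]+z\Pr[b_j=b\mid s]\big)\,dz .$$
This integral of a polynomial, and its average over the posterior of $s$, can be computed in polynomial time. ∎

## 5 Proof of Theorem 1

Fix a layered circuit of width $m$ and depth $d$, and an accuracy $\delta\le1$. We build an auction with $5m+3$ bidders. Set
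$$K=64m,\qquad L_1=K^2,\qquad L_2=K^3,\qquad L_3=(d+1)K^4,\qquad N=5L_3,$$
and, for a sufficiently large absolute constant $C$,
$$\alpha=\delta/N^{C},\qquad\kappa=\alpha^5,\qquad\epsilon=(\kappa/10N)^8 .$$
The notation $O^*(\cdot)$ hides a factor $N^{O(1)}$ that does not depend on $\delta$ or $C$.

### 5.1 Layout of the Circuit

For $t\in[d+1]$, define two *blocks* of consecutive integers:
$$Q'_t=4L_3+tL_2+[6m],\qquad Q_t=L_1+Q'_t .$$
In a block $a+[6m]$, the $i$-th *slot* is $\{a+4i-3,\dots,a+4i\}$ and the $i$-th *pivot* is $a+4i-1$, for $i\in[m]$. The last $2m$ integers of the block are its *exits*.

The **registers** are the following agents, for $t\in[d]$ and $i\in[m]$. We will force $p(z)\approx\langle T_z\rangle$ for each register $z$.

| $z$ | $\ell_z$ | $h_z$ | $T_z$ |
|---|---|---|---|
| $r'_{t,i}$ | pivot $i$ of $Q'_t$ | exit $i$ of $Q_t$ | $1-p(r_{t-1,i})$ |
| $r_{t,i}$ | pivot $i$ of $Q_t$ | exit $m+i$ of $Q_{t+1}$ | $a_{t,i,0}+\sum_ja^+_{t,i,j}\big(1-p(r'_{t,j})\big)-\sum_ja^-_{t,i,j}\,p(r_{t-1,j})$ |
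| $r_{0,i}$ | $3L_3-i$ | pivot $i$ of $Q_{d+1}$ | $p(r_{d,i})$ |

We call the $r_{0,i}$ *feedback* registers, and the others *forward* registers. For a forward register, every variable in $T_z$ has a nonpositive coefficient.

Exactly one target $\pi$ of each register $z$ is a pivot. The **helper** of $z$ is an agent with targets $\pi-1$ and $\pi+1$. We say that she *reads* the registers that occur in $T_z$. All targets of all agents are distinct.

For each agent $x$, put
$$D_x=h_x-\ell_x,\qquad v_x=h_x+\tfrac12,\qquad J_x=\{\ell_x-D_x+1,\dots,h_x\}.$$
We call $J_x$ her *range*. A helper's range is the slot containing $\pi$. For registers, the definitions give the following bounds, where $c$ is any helper that reads $y$:

| $y$ | $D_y$ lies in | read in | $h_y-h_c$ is less than |
|---|---|---|---|
| $r'_{t,i}$ | $[L_1,\,L_1+6m]$ | $Q_t$ | $6m$ |
| $r_{t,i}$, $t\ge1$ | $[L_2,\,L_2+6m]$ | $Q'_{t+1}\cup Q_{t+1}$ | $2L_1$ |
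| $r_{0,i}$ | $[L_3,\,2L_3]$ | $Q'_1\cup Q_1$ | $(d+1)L_2$ |

In particular, all ranges lie in $\{2,\dots,N-1\}$. Moreover, whenever $c$ reads $y$,
$$J_c\subset(\ell_y,h_y)\qquad\text{and}\qquad h_y-h_c<D_y/(32m).\tag{4}$$

We assign the agents to $5m+1$ bidders:

- one bidder gets all the helpers;
- each feedback register gets its own bidder;
- for each $i$, one bidder gets all the $r'_{t,i}$;
- for each $i$, three bidders share the $r_{t,i}$ with $t\ge1$, according to $t\bmod 3$.

*Agents of the same bidder have disjoint ranges.* Indeed, slots are disjoint. The ranges of the $r'_{t,i}$ have length less than $L_2$ and are translates by multiples of $L_2$. Those of the $r_{t,i}$ in one residue class have length less than $3L_2$ and are translates by multiples of $3L_2$.

### 5.2 Weights

Suppose the helper $c$ of $z$ reads $y$. We give $y$ a **jump** $e_{c,y}\ge0$ at position $h_c$, defined in two steps.

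1. If $z$ is a forward register and $p(y)$ has coefficient $-a$ in $T_z$, set $e_{c,y}=10a/7$.
2. Let $\Lambda_i$ be one plus the sum of the jumps that $r_{0,i}$ received in step 1. For $z=r_{0,i}$ and $y=r_{d,i}$, set $e_{c,y}=10\Lambda_i/7$.

Set $e_{c,y}=0$ for all other pairs. In step 1, each register receives at most $\frac{10}7(1+2m)\le\frac{30}7m$ in total. The registers $r_{d,i}$ receive only the jump from step 2, which is at most $\frac{10}7\cdot\frac{37}7m$. So the jumps of every register sum to at most $8m$.

Define $g_x$ to be zero outside $J_x$, and
$$g_x(s)=1+\sum_{c:\,h_c\le s}e_{c,x}\qquad\text{for }s\in J_x\setminus\{h_x\}.$$
Choose $g_x(h_x)$ so that $A_x(h_x)=2P_x$, where $P_x=D_x(D_x+1/2)$. A helper thus has weights $(1,1,1,7)$ on her slot.

**Lemma 14.** *Every agent is two-peaked. Her weights are nondecreasing on $J_x$, are at most $3N^2$, and satisfy $g_x(h_x)\ge g_x(h_x-1)+1$.*

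*Proof.* We drop the subscript $x$. For $k=\ell+j$ with $|j|<D$,
$$\Phi(k)=P-\big(j^2-j/2\big)+(v-k)\sum_{s\in J,\,s\le k}\big(g(s)-1\big).$$
For $j\ne0$, we have $j^2-j/2\ge j^2/2\ge1/2$.

Let $E=D/(32m)$. By (4), the last term vanishes unless $x$ is a register and $k>h-E$. In that case it is at most $2E\cdot E\cdot8m\le D^2/64$, while $j^2-j/2\ge D^2/8$ and $D\ge L_1$. Hence $\Phi(\ell)=P$, and $\Phi(k)\le P-1/2$ for $0<|j|<D$.

We also have $\Phi(h)=P$ by construction, $\Phi\le0$ outside $J$, and $A(\ell)=D\ge2$. So the agent is two-peaked.

Finally, every weight is at most $2P\le3N^2$. For a register,
$$g(h)\ge2P-(2D-1)-8mE\ge D^2\ge 2+8m,$$
while $g(h-1)\le1+8m$. For a helper the last claim is immediate. ∎

### 5.3 The Prior

Helpers will be rare, and registers much rarer. Define
$$(\rho_x,\bar\rho_x)=\begin{cases}(\alpha,\ \alpha^2)&\text{if $x$ is a helper},\\(\alpha^2,\ \alpha)&\text{if $x$ is a register},\end{cases}\qquad\quad \lambda_x(s)=\rho_x\big(g_x(s)+2\tau_x\mathbf 1[s=h_x]\big).$$
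The biases $\tau_x=O^*(\bar\rho_x)$ are fixed in Section 5.5. For large $C$, Lemma 14 shows that $\lambda_x$ is positive and nondecreasing on $J_x$. Also, $\sum_x\lambda_x(s)=O^*(\alpha)\le1/2$ for every $s$.

Draw a uniform state $s\in[N]$. Given $s$, the values are independent and distributed as follows.

- Two additional bidders, the anchors, have value $s$.
- Every other bidder has a *default* value. It is the largest $v_x$ among her agents with $h_x<s$, or $1/2$ if there is no such agent.
- If $s\in J_x$ for one of her agents $x$, she has value $v_x$ with probability $\lambda_x(s)$, and we then call $x$ *active*. In all other cases she has her default value.

Note that default values are at most $s-1/2$.

**Lemma 15.** *This is a CIPV prior.*

*Proof.* For $s<s'$ and $v<v'$, we need $f_i(v|s)f_i(v'|s')\ge f_i(v'|s)f_i(v|s')$. For an anchor, the right side is zero.

For another bidder, suppose first that $s$ and $s'$ do not lie in the range of a single one of her agents. Then every value possible at $s$ is at most her default at $s'$, so the right side is again zero. If $s,s'\in J_x$, the only nontrivial case has $v$ equal to the default and $v'=v_x$. The inequality then says $\lambda_x(s')\ge\lambda_x(s)$. ∎

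### 5.4 Utilities

Let $B$ be $\epsilon$-fine, and fix an $\epsilon$-MBNE. For agents $x$ and $y$, define
$$M_{xy}(k)=(v_x-k)\sum_{s\le k}g_x(s)g_y(s).$$
Then define
$$S_x=\sum_y\Big(q_y(\ell_x)M_{xy}(\ell_x)-q_y(h_x)M_{xy}(h_x)\Big).\tag{5}$$
Here $y$ ranges over the registers if $x$ is a helper, and over the helpers if $x$ is a register. The expression $S_x$ is an affine function of $p$. Its coefficients are $O^*(1)$ and do not depend on the biases.

**Lemma 16.** *For every agent $x$, $p(x)$ responds to $S_x+\tau_x/\bar\rho_x$ with error $O^*(\alpha)$.*

*Proof.* **Anchors.** An anchor's value reveals the state $s$. With probability at least $1/2$, no agent is active, and then all non-anchor bids are at most $s-1/2$. By Lemma 9, each anchor bids in $(s-\kappa,s]$ except with probability $\kappa$.

**Concentration on the targets.** Let $x$ belong to bidder $i$, and put
$$\hat U_x(b)=\frac{v_x-b}{\rho_x}\sum_{s\in[N]}f_i(v_x\mid s)\Pr[x\text{ wins with bid }b\mid s].$$
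This is her expected utility multiplied by a positive factor of at most $N/\alpha^2$. So she optimizes it up to $\eta=\epsilon N/\alpha^2=O^*(\alpha^3)$.

In a state $s>b+\kappa$, she wins with probability at most $\kappa$. These states contribute $O^*(\kappa/\alpha^2)=O^*(\alpha^3)$ in total. Since $b\le h_x+1/2$, all remaining states satisfy $s\le h_x$, and there $f_i(v_x|s)=\lambda_x(s)$. Therefore
$$\hat U_x(b)\le(v_x-b)A_x(\lfloor b+\kappa\rfloor)+O^*(\alpha).$$
A bid in $(\ell_x,\ell_x+\epsilon]$ wins in every state $s\le\ell_x$, unless another agent is active. So $\sup\hat U_x\ge P_x-O^*(\alpha)$. Thus (3) holds, and Lemma 10(i) applies to all agents.

**Utilities at the targets.** Let $k$ be a target of $x$, and let $b\in I_k$. States $s>k$ contribute $O^*(\alpha^3)$, as above.

In a state $s\le k$ with $s\in J_x$, the other agents whose ranges contain $s$ belong to distinct other bidders. They are therefore active independently, and they bid independently. By Lemma 10(i), the bid $b$ wins with probability at most
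$$\prod_{y\ne x}\big(1-\lambda_y(s)q_y(k)\big)+O^*(\alpha^3).$$
If $b\in(k,k+\epsilon]$, then $b$ exceeds the anchors' values and all default values. In that case it wins with probability at least this product minus $O^*(\alpha^3)$. So the two bounds required in Lemma 10(ii) hold with $\xi=O^*(\alpha^3)$ and
$$\Psi_x(k)=(v_x-k)\sum_{s\le k}\big(g_x(s)+2\tau_x\mathbf 1[s=h_x]\big)\prod_{y\ne x}\big(1-\lambda_y(s)q_y(k)\big).$$

**Linearization.** Suppose $x$ is a helper. Then every other helper has $\lambda_y=0$ on $J_x$, and every register has $\lambda_y=\alpha^2g_y\pm O^*(\alpha^3)$. Suppose instead that $x$ is a register. Then every other register has $\lambda_y=O^*(\alpha^2)$, and every helper has $\lambda_y=\alpha g_y\pm O^*(\alpha^3)$.

In both cases, for $s\in J_x$ the product equals
$$1-\bar\rho_x\sum_yg_y(s)q_y(k)\pm O^*(\alpha\bar\rho_x),$$
with $y$ ranging as in (5). Using $\Phi_x(\ell_x)=\Phi_x(h_x)$ and $v_x-h_x=1/2$, we obtain
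$$\Psi_x(h_x)-\Psi_x(\ell_x)=\tau_x+\bar\rho_xS_x\pm O^*(\alpha\bar\rho_x).$$
This lies in $[-1,1]$. Now apply Lemma 10(ii) and divide by $\bar\rho_x\ge\alpha^2$. ∎

### 5.5 Gates

**Lemma 17.** *Biases $\tau_x=O^*(\bar\rho_x)$ can be computed in polynomial time such that every $\epsilon$-MBNE satisfies $p(z)=\langle T_z\rangle\pm O^*(\alpha)$ for every register $z$.*

*Proof.* Let $c$ be the helper of $z$, and let $\pi$ be the target of $z$ that is a pivot. The biases let us choose the constant terms in Lemma 16 freely. So it suffices to compute the coefficients of the variables in $S_z$ and $S_c$.

**The register.** The variable of a helper occurs in $S_z$ only if a target of $z$ lies strictly between that helper's targets. This happens only for $c$. Put $M=M_{zc}(\pi)\ge1$. The coefficient of $p(c)$ is $M$ for a forward register, where $\pi=\ell_z$. It is $-M$ for a feedback register, where $\pi=h_z$.

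**The helper.** She has weights $(1,1,1,7)$ on $\{\pi-2,\dots,\pi+1\}$. Hence, for every register $y$,
$$\begin{aligned}
M_{cy}(\ell_c)&=\tfrac52\big(g_y(\pi-2)+g_y(\pi-1)\big),\\
M_{cy}(h_c)&=\tfrac12\big(g_y(\pi-2)+g_y(\pi-1)+g_y(\pi)+7g_y(\pi+1)\big).
\end{aligned}$$

A register $y\ne z$ has no target in $J_c$. If $J_c\not\subset(\ell_y,h_y)$, then $p(y)$ does not occur in $S_c$, and $e_{c,y}=0$ by (4). Otherwise $q_y(\ell_c)=q_y(h_c)=p(y)$, and the weights of $y$ on $J_c$ have the form $(G,G,G,G+e_{c,y})$. The coefficient of $p(y)$ is then $5G-(5G+\frac72e_{c,y})$. So in all cases, this coefficient equals $-\frac72e_{c,y}$.

It remains to consider $y=z$.

- If $z$ is a forward register, then $q_z(\ell_c)=1$, $q_z(h_c)=p(z)$, and $g_z=1$ on $J_c$. The coefficient of $p(z)$ is $-5$.
- If $z=r_{0,i}$, then $q_z(\ell_c)=p(z)$, $q_z(h_c)=0$, and $g_z(\pi-2)=g_z(\pi-1)=\Lambda_i$. The coefficient of $p(z)$ is $5\Lambda_i$.

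**The biases.** By the definition of the jumps, we can choose biases of size $O^*(\bar\rho_x)$ so that the following identities hold:

| | $S_c+\tau_c/\bar\rho_c$ | $S_z+\tau_z/\bar\rho_z$ |
|---|---|---|
| $z$ forward | $5\,(T_z-p(z))$ | $M\,(p(c)-\frac12)$ |
| $z=r_{0,i}$ | $5\Lambda_i\,(p(z)-T_z)$ | $M\,(\frac12-p(c))$ |

Now combine Lemma 16 with Lemma 11, taking $q=p(c)$ in the first row and $q=1-p(c)$ in the second. ∎

### 5.6 Putting Pieces Together

*Proof of Theorem 1.* Choose $C$ so that the error in Lemma 17 is at most $\delta/6$, and set $p^t_i=p(r_{t,i})$. Then $1-p(r'_{t,j})=p_j^{t-1}\pm\delta/6$. Hence
$$T_{r_{t,i}}=a_{t,i,0}+\sum_ja_{t,i,j}\,p^{t-1}_j\pm\delta/3,$$
which gives $\|p^t-F_t(p^{t-1})\|_\infty\le\delta/2$. The feedback registers give $\|p^0-p^d\|_\infty\le\delta/6$. So every $\epsilon$-MBNE yields a $\delta$-solution, even if the probabilities are read only to accuracy $\epsilon$.

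The auction has $n=5m+3$ bidders, and it can be built in time polynomial in the circuit's size and $\log(1/\delta)$. After normalization, the required accuracy is $(\delta/N)^{O(1)}$, where $N=O(dm^4)$.

For part (a), use Lemma 8(a). There $d$ and $\delta$ are constant, so the accuracy is $n^{-O(1)}$. For part (b), use Lemma 8(b) and put $n_0=5m_0+3$. We may take $B$ to be the whole interval or the polynomial-size $\epsilon$-fine set from Section 3.1. The membership claims follow from Lemma 13. ∎

### 5.7 Continuous Values

As in [FGHK24, FGHK25], we spread each value over a short interval. We then add noise to obtain full support.

*Proof of Corollary 2.* Take a normalized instance from Theorem 1, with required accuracy $\epsilon$. Every type has probability at least $\mu=\alpha^2/N$. Put $\zeta=\epsilon\mu/(19n)$.

Partition $[0,1]$ into *cells*: an interval $[v-\zeta,v]$ for each value $v$ of the instance, together with the gaps that remain. Draw values from the old prior. Independently for each bidder, apply $\zeta$-noise to the cell of her value, and draw her new value uniformly from the resulting cell. The conditional densities are positive and piecewise constant. They are log-supermodular by Fact 5.

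Let $\tilde\sigma$ be an ex-ante $\zeta$-equilibrium of the new auction. Define $\sigma_i(v)$ to be the distribution of $\tilde\sigma_i(\tilde v)$, for $\tilde v$ uniform in $[v-\zeta,v]$. This strategy does not overbid.

With probability at least $1-4nζ$, the noise changes no cell. On this event, the two auctions can be coupled so that bids and winners agree and values differ by at most $\zeta$. Their ex-ante utilities therefore differ by at most $9n\zeta$. The same holds when a type $v$ in the old auction, and its cell in the new one, deviate to a bid $b$.

So no type gains more than $19n\zeta/\mu=\epsilon$ by deviating, and $\sigma$ is an $\epsilon$-MBNE. If the bidding functions $\tilde\sigma_i$ are monotone and can be evaluated in polynomial time, binary search recovers the probabilities $p(x)$. Finally, $\zeta=(\delta/N)^{O(1)}$, as required. ∎

**AI Methodology.** This paper, including its proofs, was written by an AI system. It has not been refereed or formally verified.

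## Appendix A. An FPTAS for a Fixed Number of Affiliated Bidders

Here we prove Theorem 4. A strategy is *monotone* if every bid used by a type is at most every bid used by a higher type. We rely on the following existence theorem.

**Theorem 18** ([FGHK25]). *With finitely many values and bids, an affiliated prior, and uniform tie-breaking, there is an exact monotone MBNE.*

**Preprocessing.** Let $\epsilon\le1$. By Lemma 12, we may assume $B=\{0=b_1<\dots<b_R\}$.

Add the value $0$ to each bidder's value set, and apply independent $\zeta$-noise to the values. Here $\zeta=\epsilon\mu_0/(8n)$, where $\mu_0$ is the least positive mass of the prior. The new prior has full support, and it is affiliated by Fact 5. For each original type, the conditional distribution of the other values changes by at most $\epsilon$ in total variation. So an $\epsilon$-MBNE of the new auction gives a $3\epsilon$-MBNE of the old one.

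We may thus assume that bidder $i$ has values $0=v_{i,1}<\dots<v_{i,m_i}$, and that every value profile has mass at least $\mu$, where $\log(1/\mu)$ is polynomially bounded. We identify types and bids with their indices.

**Thresholds.** A monotone strategy of bidder $i$ is described by $\theta_{i,0}=0$ and thresholds $1\le\theta_{i,1}\le\dots\le\theta_{i,R}=m_i$. Type $a$ bids at most $b_k$ with probability $G_i(k,a)=\langle\theta_{i,k}-a+1\rangle$. Put
$$W_i(k,a)=\sum_{a_{-i}}\mathcal D(a,a_{-i})\int_0^1\prod_{j\ne i}\big((1-z)G_j(k-1,a_j)+zG_j(k,a_j)\big)\,dz,$$
$$u_i(k,a)=(v_{i,a}-b_k)\,W_i(k,a).$$

Thus $u_i(k,a)$ is the expected utility of type $a$ from bid $k$, multiplied by the probability of that type. It depends only on the threshold vectors $\theta_{k-1}$ and $\theta_k$. The event that all opponents have value $0$ shows that $W_i\ge\mu/n$. From now on we drop the subscript $i$.

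**Lemma 19.** *For $k<k'$, the ratio $u(k',a)/u(k,a)$ is nondecreasing in $a$ among the types with $v_a>b_{k'}$.*

*Proof.* Let $\psi(k,k_{-i})$ be the probability of winning at a fixed bid profile. We first check that $\psi$ is log-supermodular. Take two profiles with $\psi>0$, and let $S$ and $S'$ be their sets of tied opponents.

- If the first profile has a strictly lower own bid, then the meet has a tie set contained in $S$, and the join has tie set $S'$.
- If the own bids are equal, the tie sets are $S\cap S'$ and $S\cup S'$, and $(1+|S\cap S'|)(1+|S\cup S'|)\le(1+|S|)(1+|S'|)$.

A monotone strategy, viewed as a function of type and bid, is supported on a chain and is therefore log-supermodular. By Fact 5, so is $W$. Hence $W(k',a)/W(k,a)$ is nondecreasing in $a$. The same is true of $(v_a-b_{k'})/(v_a-b_k)$. ∎

**A local test.** Call bid $k$ *used* if $\theta_k>\theta_{k-1}$. Its lowest user is $\underline a(k)=\lfloor\theta_{k-1}\rfloor+1$, and its highest user is $\overline a(k)=\lceil\theta_k\rceil$. Call $j$ *adjacent* to $k$ if no used bid lies strictly between them.

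Let $\gamma=\epsilon/(2R)$. A profile *passes* if, for every bidder and every bid $k$ that she uses:

1. $v_{\underline a(k)}>b_k$ if $k\ge2$;
2. $u(j,\overline a(k))\le(1+\gamma)\,u(k,\overline a(k))$ for all adjacent $j>k$;
3. $u(j,\underline a(k))\le(1+\gamma)\,u(k,\underline a(k))$ for all adjacent $j<k$.

**Lemma 20.** *A profile that passes is an $\epsilon$-MBNE.*

*Proof.* Type 1 has no choice. Let a type $a\ge2$ use bid $k$, and consider a deviation $j\ne k$ with $b_j<v_a$. Walk from $k$ to $j$, stopping at every used bid in between.

Consider a step from a used bid $l$ to the next stop $l'$. If $l'>l$, then $a\le\overline a(l)$, and we use Lemma 19 with condition 2. If $l'<l$, then $a\ge\underline a(l)$, and we use Lemma 19 with conditions 1 and 3. In both cases, $u(l',a)\le(1+\gamma)\,u(l,a)$.

Hence $u(j,a)\le(1+\gamma)^Ru(k,a)\le(1+\epsilon)\,u(k,a)$. Expected utilities are at most 1, so the deviation gains at most $\epsilon$. ∎

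Put $\omega=\gamma/(2n)$ and $\iota=\omega\mu/n^2$. Let $e^*$ be the least integer with $(1+\omega)^{-e^*}\le\iota$. Call a threshold *rounded* if its fractional part is $0$ or $(1+\omega)^{-e}$ for some $e\in[e^*]$. There are polynomially many rounded thresholds.

**Lemma 21.** *Some profile with rounded thresholds passes.*

*Proof.* Take the equilibrium of Theorem 18, and move each threshold down to the nearest rounded one. We use primes for the resulting quantities.

The rounding map is nondecreasing and fixes the integers, so no type starts to use a new bid. Condition 1 holds because, in the equilibrium, every type $a\ge2$ can earn positive utility by bidding $0$.

Next, $G'\le G\le(1+\omega)G'+\iota$. Using $W'\ge\mu/n$, we get
$$W'\le W\le(1+\omega)^{n-1}W'+n\iota\le(1+\omega)^nW'\le(1+\gamma)W'.$$
If type $a$ uses bid $k$ and $b_j\le v_a$, it follows that
$$u'(j,a)\le u(j,a)\le u(k,a)\le(1+\gamma)\,u'(k,a).$$
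If $b_j>v_a$, then $u'(j,a)<0$. So conditions 2 and 3 hold. ∎

*Proof of Theorem 4.* The test can be run by scanning the bids in increasing order. After bid $k$, we store the vector $\theta_k$. For each bidder, let $k_0\le k$ be her last used bid. We also store the two numbers
$$u\big(k_0,\lceil\theta_k\rceil\big)\qquad\text{and}\qquad\max_{k_0\le j\le k}u\big(j,\lfloor\theta_k\rfloor+1\big),$$
omitting the second if her threshold has reached $m_i$.

Given this state and $\theta_{k+1}$, we can check every condition whose largest bid is $k+1$, and we can compute the next state. Each stored number is determined by a bidder, a type, a bid, and two threshold vectors. For fixed $n$ and rounded thresholds, there are therefore polynomially many states.

Passing profiles thus correspond to paths in a layered graph of polynomial size. By Lemma 21 such a path exists, and by Lemma 20 any such path gives an $\epsilon$-MBNE. ∎
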